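# Cavity-assisted weighing and exact counting of a strongly interacting Fermi gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that a cavity can count the atoms of an interacting Fermi gas exactly, with a number of spontaneous emissions per atom of order $1/N^2$. Direct dispersive readout needs a number of order one for the same resolution. A weak oscillating force on one spin component displaces the whole cloud in proportion to the fraction $N_\uparrow/N$, while interactions keep its internal motion off resonance. The cavity then only has to locate the cloud, and $N$ follows from the denominator of the fraction for any gas that is not exactly balanced. The total heating is of order $1/N$ recoil energies. We prove that the $1/N^2$ law is optimal at large detuning, and that no state of light attains it for an ideal gas. The result holds at any temperature and includes finite-range interactions tuned to unitarity. It requires a harmonic trap and a slow drive, so its practical use is limited to small samples.

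## 1. Introduction

Following the population of a single quantum gas in time gives access to transport and loss without preparation noise. Roux, Helson, Konishi and Brantut probed one unitary Fermi gas five hundred times in a high-finesse cavity [1]. Each measurement had an uncertainty of about 3000 atoms out of $2.6\times10^5$ and removed about 30 atoms. Zeiher *et al.* have since tracked a mesoscopic gas well below Poissonian noise [2]. Single-atom resolution has also been reached in a cavity [3], but with a strong disturbance of the sample.

Two processes make such measurements destructive. The back-action of the cavity field can be suppressed with a narrow linewidth [4], but spontaneous emission remains. Hope and Close showed that no level scheme evades it for a single pass of classical light [5], and Chen *et al.* derived the limit for cavity probing [6]. At cooperativity $C$, an uncertainty $\delta N$ costs of order $1/(C\,\delta N^2)$ scattered photons per atom. An exact count therefore scatters of order $N/C$ photons, which destroys a degenerate gas in a cavity like that of [1].

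In this paper we show that interactions reduce this total to order $1/(CN)$. We use the centre-of-mass mode, which is undamped in a harmonic trap by Kohn's theorem [7], to amplify the signal before any light is applied.

Several ingredients are borrowed. Extracting an absolute mass from a ratio and the discreteness of charge goes back to Millikan and is used for trapped nanoparticles [8]. Spin-dependent forces and centre-of-mass weighing are standard for trapped charges [9], and amplification before readout is used in spin ensembles [10]. To our knowledge, their application to counting a quantum gas and the resulting scaling are new. We report no experiment or simulation.

Section 2 defines the gas and the sequence. Section 3 describes the cavity and bounds what any optical strategy can achieve. Section 4 shows that the gas can be displaced rigidly. Section 5 gives the main result and its cost in time. The longer proofs are in the appendices.

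## 2. Overview of the scheme

We consider $N=N_\uparrow+N_\downarrow$ fermions, with $2\le N\le N_{\max}$ and

$$H=\sum_i\left[\frac{\mathbf p_i^2}{2m}+\frac{m\omega^2}{2}\left(z_i^2+\lambda^2x_i^2+\lambda^2y_i^2\right)\right]+\sum_{i<j}W(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

The trap is elongated, with $\lambda>\sqrt2$, and its long axis $z$ is not parallel to the cavity axis. The potential $W$ is independent of spin, smooth on $\mathbb R^3$, and decays rapidly together with its derivatives. We assume $W''(0)\neq0$.

An example is $W=-(2\hbar^2/mr_0^2)\,\mathrm{sech}^2(r/r_0)$, a form used to model the unitary gas [11]. Its scattering length is infinite and its range can be arbitrarily short. We do not treat the strict zero-range limit.

Let $\nu=N_\uparrow/N$. A *weighing* depends on a length $L$ and a time $t_d$, which is a multiple of the period $2\pi/\omega$. It has three stages.

1. **Drive.** Apply the force $-F\sin\omega t$ along $z$ to the $\uparrow$ atoms for the time $t_d$, with $F=2m\omega L/t_d$.
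2. **Scan.** Go through all fractions $\nu'\in[0,1]$ with denominator at most $N_{\max}$. For each, translate the cloud by $-L\nu'$ with a spin-independent force, send one weak probe pulse, and translate it back. Each translation lasts one period.
3. **Return.** Repeat the drive with $F\to-F$.

The output is the first $\nu'$ at which the photodetector clicks. If there is no click, the weighing reports a failure.

The drive displaces the cloud by $L\nu$, so only the pulse with $\nu'=\nu$ meets the atoms. That pulse has to distinguish $N$ atoms from none, which needs far less light than distinguishing $N$ from $N-1$.

## 3. High-finesse cavity

### 3.1 Dispersive coupling

Both spin states couple equally to a mode $a$ with profile $u(\mathbf r)=\cos(kr_\parallel)e^{-r_\perp^2/w^2}$, where $kw\ge2$. Let $g$ be the coupling strength, $\Gamma$ the atomic linewidth, $\Delta$ the detuning and $\kappa$ the cavity linewidth. We write

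$$U=\frac{g^2}{\Delta},\qquad\gamma=\frac{\Gamma g^2}{\Delta^2},\qquad C=\frac{4g^2}{\kappa\Gamma},\qquad E_r=\frac{\hbar^2k^2}{2m}.$$

The dispersive Hamiltonian is $\hbar UMa^\dagger a$, and scattering into the direction $\mathbf n$ has the jump operator $\sqrt\gamma\,aA_{\mathbf n}$, where

$$M=\sum_iu^2(\mathbf r_i),\qquad A_{\mathbf n}=\sum_iu(\mathbf r_i)e^{-ik\mathbf n\cdot\mathbf r_i}.$$

Integrals $\int d\mathbf n$ are taken over the emission pattern, which is normalized and even in $\mathbf n$. This standard model omits light-assisted collisions, light-induced dipole forces and background losses. It treats the trap and the applied forces as conservative.

As in [5, 6], we measure destructivity by $\Gamma$ times the time-integrated excited population per atom,

$$n_s=\frac{\gamma}{N}\int dt\,\langle Ma^\dagger a\rangle.\tag{2}$$

We also track the increase $\Delta E$ of the total energy of the gas.

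### 3.2 Probe pulses

Our pulses are coherent and resonant with the empty cavity. They are long compared with $1/\kappa$ and short compared with the atomic motion, so we make no use of the narrow-cavity suppression of [4]. We take the limit of large detuning at fixed exposure $s=\gamma\int dt\,\langle a^\dagger a\rangle$, with the mean light shift compensated by a classical potential.

In this limit the atoms change the cavity amplitude $\alpha$ by $-2iUM\alpha/\kappa$. Since $4U^2/\kappa=C\gamma$, a pulse displaces the field leaving the cavity by $\sqrt{Cs}\,M$, up to a fixed phase. It displaces the free-space modes by $\sqrt s\,A_{\mathbf n}$.

The empty-cavity output is cancelled by interference, and the remaining photons are counted with overall efficiency $\eta$ and no dark counts. Then

$$P(\text{no click})=\langle e^{-\eta CsM^2}\rangle.\tag{3}$$

To find the heating, collect all the displacements into a vector $\boldsymbol\beta(X)$, where $X$ is the atomic configuration. Tracing out the light multiplies $\rho(X,X')$ by $\exp[-\|\boldsymbol\beta(X)-\boldsymbol\beta(X')\|^2/2]$. No phase appears, because $M$ is real and $A_{-\mathbf n}=A_{\mathbf n}^*$. The potential energy is unchanged, and the kinetic energy grows by $(\hbar^2/2m)\langle\|\nabla\boldsymbol\beta\|^2\rangle$. For any state,

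$$\Delta E=sE_r\Big\langle\sum_ih(\mathbf r_i)\Big\rangle,\qquad h=u^2+\frac{|\nabla u|^2+C\,|\nabla u^2|^2}{k^2}\le1+C.\tag{4}$$

For the last bound, put $v=2r_\perp^2/w^2$. Then $u^2+|\nabla u|^2/k^2\le e^{-v}(1+2v/k^2w^2)\le1$ and $|\nabla u^2|^2/k^2\le e^{-2v}(1+8v/k^2w^2)\le1$.

Direct readout uses the same pulse with homodyne detection, which gives $\delta M^2=1/(4\eta Cs)$. For a centred cloud with $M\simeq N/2$, this is the known law [2, 6]

$$n_s\,\delta N^2=\frac1{2\eta C}.\tag{5}$$

### 3.3 Limits set by spontaneous emission

To benchmark against more than direct readout, we allow any state of light, any operation on the light and on auxiliary systems, and any measurement. Classical one-body potentials and spin rotations may act on the atoms and may depend on earlier results. The only restriction is that photons absorbed by the mirrors, at a rate $\kappa_0\le\kappa$, are not recovered. Define

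$$C_0=\frac{4g^2}{\kappa_0\Gamma},\qquad K_j=1+\frac{C_0}{4}\left(1+\frac{j^2\Gamma^2}{4\Delta^2}\right).$$

**Theorem 1.** *Let $P$ be the probability of an event in the measurement record. Let $P'$ be its probability when $j$ randomly chosen atoms are removed beforehand. If $W=0$, or if $j=N$, then*

$$\sqrt P-\sqrt{P'}\le j\sqrt{K_j\,n_s},\tag{6}$$

*where $n_s$ refers to the run with all $N$ atoms.*

The proof is in Appendix A. Related limits on minimal-absorption detection are discussed in [12].

For an ideal gas, detecting the loss of one atom with error probability $e<1/2$ therefore needs

$$n_s\ge\frac{(\sqrt{1-e}-\sqrt e)^2}{K_1},\tag{7}$$

however large $N$ is.

For an interacting gas, consider any two samples that a counter distinguishes with error $e<1/2$. One of the two answers has probability at most $1/2$ when the cavity is empty. For the corresponding sample,

$$n_s\ge\frac{(\sqrt{1-e}-\sqrt{1/2})^2}{K_NN^2},\tag{8}$$

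and $K_N\le1+C_0/2$ whenever $|\Delta|\ge N\Gamma/2$. We now show that this scaling can be reached.

## 4. Rigid displacement of an interacting Fermi gas

### 4.1 Centre-of-mass motion

The Hamiltonian separates as $H=H_{\rm cm}+H_{\rm int}$. With $Z=\sum_iz_i/N$, the drive potential is

$$F\sin\omega t\;(N_\uparrow Z+D),\qquad D=\sum_{i\in\uparrow}(z_i-Z).$$

The operator $D$ does not act on the centre of mass. Hence $\ddot Z+\omega^2Z=-(F\nu/m)\sin\omega t$ exactly, with the driven solution

$$Z(t)=\frac{F\nu}{2m\omega^2}(\omega t\cos\omega t-\sin\omega t).$$

At $t=t_d$ this is a displacement $L\nu$ with no added velocity. Up to a phase, the propagator of the drive is

$$T(L\nu)\,e^{-iHt_d/\hbar}\,V.\tag{9}$$

Here $T$ is a translation along $z$, and $V$ is the internal propagator generated by $F\sin\omega t\,D(t)$ in the interaction picture. A spin-independent force has no term $D$, so the translations of the scan are exact.

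### 4.2 Internal motion

In an ideal gas $D$ oscillates at $\omega$, and the drive pulls the two spin components apart. Interactions remove this resonance.

**Lemma 1.** *For all but countably many $\omega$, no two eigenvalues of $H_{\rm int}$ differ by $\hbar\omega$, for any $N\ge2$.*

The proof is in Appendix B. From now on $\omega$ lies outside the exceptional set. Let $H_+=H+\text{const}\ge\hbar\omega$, and define the energy norm $\|\psi\|_1=\|H_+^{1/2}\psi\|$.

**Lemma 2.** *At fixed $L$, the operators $V$ are bounded in the energy norm uniformly in $t_d$. For every state of finite energy, $\|(V-1)\psi\|_1\to0$ as $t_d\to\infty$.*

Appendix C gives the proof and an explicit error bound.

## 5. Weakly destructive and exact counting

### 5.1 Measurement of the spin fraction

For a given initial state, let

$$p_{\rm miss}=\sup_t\langle e^{-\eta CsM^2}\rangle_t,\qquad\bar M=\sup_t\langle M\rangle_t\le N,$$

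where the averages follow the free evolution.

**Theorem 2.** *Take any pure or mixed state of finite energy with definite $N_\uparrow$ and $N_\downarrow$, and any $\varepsilon>0$. For every sufficiently large $L$, and every $t_d$ sufficiently long given $L$:*

1. *The weighing returns exactly $N_\uparrow/N$ with probability at least $1-p_{\rm miss}-\varepsilon$. It returns a wrong value with probability at most $\varepsilon$.*
2. *The scattering obeys $n_s\le s\bar M/N+\varepsilon$.*
3. *The total heating, averaged over all outcomes, obeys $\Delta E\le[(1+C)sN+\varepsilon]E_r$.*

*Proof.* We purify the state and keep the outgoing light, so that all states are vectors. Since $H$ has discrete spectrum, $\psi$ is approximated by finitely many energy components. The orbit $\mathcal O=\{e^{-iHt/\hbar}\psi\}$ is therefore relatively compact in the energy norm. Uniformly bounded operators that converge strongly converge uniformly on such sets.

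Translations along $z$ commute with $V$ and with free evolution over whole periods. By (9), they can all be cancelled if the pulse labelled $\nu'$ is given the shifted profile

$$u\big(\mathbf r+L(\nu-\nu')\mathbf e_z\big).\tag{10}$$

What remains is $V$, these pulses, and the operator $V'$ of the return stage, separated by free evolution.

Fix $L$. The scan does not depend on $t_d$, and by (4) it is bounded in the energy norm. It thus maps $\mathcal O$ to a relatively compact set. By Lemma 2, replacing $V$ and $V'$ by the identity causes an error that vanishes in the energy norm as $t_d\to\infty$. The outcome probabilities, $n_s$ and $\Delta E$ then approach those of the scan alone, applied to a point of $\mathcal O$.

Now let $L\to\infty$. For $\nu'\ne\nu$, the profile (10) and its gradient are bounded and tend to zero pointwise, because $\mathbf e_z$ is not along the cavity axis. By dominated convergence, such a pulse tends strongly to the identity with no click. Its contributions to (2) and (4) also vanish. There are finitely many pulses, so these limits are uniform on $\mathcal O$.

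Only the pulse $\nu'=\nu$ remains, and it acts on the freely evolved gas. Equations (3), (2) and (4) give the three claims. ∎

The same $L$ and $t_d$ serve any finite family of states, so they need not be tuned to the unknown populations.

If $M\ge cN$ except with probability $p_0$ at all times, then $p_{\rm miss}\le p_0+e^{-\eta Csc^2N^2}$. An exposure $s\propto1/N^2$ therefore suffices. For a centred cloud with $M\simeq N/2$, as in [1], we obtain

$$n_s\simeq\frac{2\ln(1/p_{\rm miss})}{\eta CN^2},\qquad\Delta E\lesssim\frac{4(1+C)\ln(1/p_{\rm miss})}{\eta C}\,\frac{E_r}{N}.\tag{11}$$

When both spin states are populated, the loss of any one atom changes $\nu$. The weighing thus performs the task bounded in (7) with a factor of order $N^2$ less scattering. By (8), this power of $N$ cannot be improved at large detuning.

The state itself is also preserved. The kernel in section 3.2 gives the single effective pulse a fidelity of at least $1-s(C\,\mathrm{Var}M+\int d\mathbf n\,\mathrm{Var}A_{\mathbf n})$. This is $1-O(1/N)$ when the variances are of order $N$.

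### 5.2 Measurement of the atomic population

**Corollary.** *In the limit of Theorem 2, and apart from missed clicks:*

*(a) Suppose it is known that $N_0\le N\le(1+\delta)N_0$. One weighing gives $N_\uparrow$ and $N_\downarrow$ exactly whenever $\gcd(N_\uparrow,N_\downarrow)<1/\delta$.*

*(b) Suppose only that $N_\uparrow\ne N_\downarrow$. Perform $J$ further weighings, each after a uniformly random global spin rotation. The least common multiple of the $J+1$ reduced denominators equals $N$, except with probability at most $4(2/3)^J$.*

*Proof.* (a) The reduced denominator $d=N/\gcd(N_\uparrow,N_\downarrow)$ exceeds $\delta N_0$. So $N$ is the only multiple of $d$ in the interval.

(b) In the limit, a weighing is a measurement of $N_\uparrow$ accompanied by a spin-independent pulse. Every step conserves the total spin $S$, so we may condition on it. After a random rotation, $N_\uparrow$ is uniform on $n=2S+1$ consecutive integers, independently of earlier results.

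The procedure fails only if some prime $q$ divides $N$ and all $J+1$ values of $N_\uparrow$. Such a prime divides the initial, nonzero difference $N_\uparrow-N_\downarrow$, so $q\le2S=n-1$. Each new value is a multiple of $q$ with probability at most $(n+q-1)/(qn)\le2/(q+1)$. For $J\ge2$,

$$\sum_{q\ge2}\left(\frac2{q+1}\right)^J\le\left(\frac23\right)^{J-2}\sum_{l\ge3}\frac4{l^2}<4\left(\frac23\right)^J.$$

For $J<2$ the bound is trivial. ∎

Case (a) is the typical one. For small $\delta$, pairs of integers with greatest common divisor at least $1/\delta$ have density about $6\delta/\pi^2$, and any ambiguity is visible in the outcome. By (5), the prior interval costs $n_s\sim1/(\eta C\delta^2N^2)$, which has the same scaling with $N$ as (11).

Case (b) reorients the total spin and so changes the two populations. The rotations and spin measurements do not affect any spin-rotation-invariant observable, including the energy, the total density and singlet pairing.

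An exactly balanced gas returns $\nu=1/2$. This certifies the balance but does not give $N$.

### 5.3 Comparison and cost in time

Table 1 evaluates (5) and (11) for the atom number and cooperativity of [1].

**Table 1.** Theoretical scattering for $N=2.6\times10^5$, $C=2$ and an assumed $\eta=0.1$. The last two rows allow an optical error or miss probability of $10^{-3}$.

| Method | Result | $n_s$ |
|---|---|---|
| Ideal direct readout | $\delta N=3000$, as in [1] | $3\times10^{-7}$ |
| Ideal direct readout | exact $N$ | $1\times10^{2}$ |
| One weighing, slow limit | exact $N_\uparrow/N$ | $1\times10^{-9}$ |

In the last row the entire cloud gains less than $2\times10^{-3}E_r$. Five hundred such weighings would deposit less than one recoil energy.

The price is time, for which the following are estimates only. Let $R$ be the distance along $z$ over which the cloud leaves the mode. Neighbouring fractions differ by about $1/N^2$, so a full count needs $L\gg N^2R$. Detecting a single loss needs $L\gg NR$. The ratio of the applied forces must be calibrated to the corresponding precision. The known part of the displacement can be cancelled during the drive by the uniform force.

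In a large normal gas, the relative motion of the two spin components is damped at the spin-drag rate $\Gamma_{\rm sd}$ [14]. A damped-oscillator model then gives a heating per drive of

$$\frac{\Delta E}{N}\approx\frac{2\nu(1-\nu)\,m\omega^2L^2}{\Gamma_{\rm sd}\,t_d}.\tag{12}$$

At fixed heating per atom, a full count thus takes a time growing as $N^4$. For the sample of [1] this far exceeds the vacuum lifetime, so the last row of Table 1 is a limit of principle. The natural setting for an experiment is a few-atom or mesoscopic Fermi gas in a cavity [15].

## 6. Conclusion

Interactions change the optical cost of counting a Fermi gas. For an ideal gas, resolving the loss of one atom requires a total scattering proportional to $N$, whatever the state of the light. For an interacting gas in a harmonic trap, an exact count requires a total proportional to $1/N$, which is optimal at large detuning. The scheme uses only coherent light and needs no knowledge of the temperature or the equation of state.

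The main open question is the best trade-off between scattering and duration. It would also be useful to determine how much anharmonicity the scheme tolerates, since a two-terminal geometry breaks the exact separation of the centre of mass.

## Appendix A: Bound on arbitrary optical strategies

We prove Theorem 1. The proof uses the freedom to choose a purification of the loss, an idea from noisy quantum metrology [13].

Let $\psi$ be the purified state of the run with all $N$ atoms, including emitted photons and measurement records. In a comparison run, atoms $1,\dots,j$ are present but uncoupled from the light. By hypothesis they do not interact with the other atoms, so this run has the record probabilities $P'$.

Define the following functions of the positions of those $j$ atoms:

$$M_j=\sum_{i\le j}u^2(\mathbf r_i),\qquad b_{\mathbf n}=\sum_{i\le j}u(\mathbf r_i)e^{-ik\mathbf n\cdot\mathbf r_i},\qquad B=\int d\mathbf n\,|b_{\mathbf n}|^2,$$

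$$\chi=\frac{iUM_j+\gamma B/2}{\kappa_0},\qquad\Lambda=\frac1{1+\chi},\qquad Q=|1+\chi|^2-1\ge0.$$

Whenever a mirror absorbs a photon in the comparison run, apply to the $j$ atoms the measurement with operators $\Lambda$ and $(1-|\Lambda|^2)^{1/2}$. This cannot affect the record. Let $\phi$ be the branch in which every such outcome is $\Lambda$. If $\Pi$ projects on the event in question, then $\|\Pi\phi\|^2\le P'$. Hence

$$\sqrt P-\sqrt{P'}\le\|\psi-\phi\|.$$

Operations common to both runs preserve $\langle\phi|\psi\rangle$ and $\|\phi\|$. Three terms contribute to the rate of change of the overlap:

- The dispersive shift gives $-iUM_j\,a^\dagger a$.
- Mirror absorption gives $\kappa_0(\Lambda^*-1)\,a^\dagger a$.
- With $A'_{\mathbf n}=A_{\mathbf n}-b_{\mathbf n}$, free-space scattering gives
$$\gamma a^\dagger a\int d\mathbf n\left(A_{\mathbf n}'^*A_{\mathbf n}-\tfrac12|A'_{\mathbf n}|^2-\tfrac12|A_{\mathbf n}|^2\right)=-\tfrac12\gamma B\,a^\dagger a.$$
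The imaginary part drops out because it is odd in $\mathbf n$.

Their sum is $\kappa_0(\Lambda^*-1-\chi)a^\dagger a=-\kappa_0Q\Lambda^*a^\dagger a$. We also have $1-|\Lambda|^2=Q|\Lambda|^2$. With $G=\sqrt{\kappa_0Q}\,a$, it follows that

$$\frac{d}{dt}\langle\phi|\psi\rangle=-\langle G\Lambda\phi|G\psi\rangle,\qquad\frac d{dt}\|\phi\|^2=-\|G\Lambda\phi\|^2,$$

and so

$$\frac d{dt}\|\psi-\phi\|^2=2\,\mathrm{Re}\langle G\Lambda\phi|G\psi\rangle-\|G\Lambda\phi\|^2\le\|G\psi\|^2.$$

The Cauchy–Schwarz inequality gives $B\le jM_j$, and $M_j\le j$. Therefore

$$\kappa_0Q=\gamma B+\frac{U^2M_j^2+\gamma^2B^2/4}{\kappa_0}\le\gamma jK_jM_j.$$

By exchange symmetry, $\gamma\int dt\,\langle M_ja^\dagger a\rangle=jn_s$. Integrating from $\phi=\psi$ gives $\|\psi-\phi\|^2\le j^2K_jn_s$, which proves (6). ∎

## Appendix B: Absence of internal resonances

We prove Lemma 1. Fix $N$ and consider $H_{\rm int}$ without any symmetry restriction, which covers all spin sectors.

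This operator is affine in $\omega^2$, has a fixed form domain and has compact resolvent. By analytic perturbation theory for self-adjoint families with compact resolvent [16], all its eigenvalues can be labelled as real-analytic functions $E_b(\omega)$ on $(0,\infty)$. A nonzero analytic function has at most countably many zeros. It thus suffices to show that $E_b-E_c-\hbar\omega$ never vanishes identically, which we test as $\omega\to\infty$.

Measure lengths in units of $\ell=\sqrt{\hbar/m\omega}$. Then

$$\frac{H_{\rm int}}{\hbar\omega}=h_0+\frac1{\hbar\omega}\sum_{i<j}W(\ell\,|\boldsymbol\xi_i-\boldsymbol\xi_j|),$$

where $h_0$ is a fixed oscillator Hamiltonian. Since $W$ and $rW'$ are bounded, the Hellmann–Feynman theorem gives $|d(E_b/\hbar\omega)/d\omega|\le\text{const}/\omega^2$. Each $E_b/\hbar\omega$ therefore converges. Its limit is an eigenvalue of $h_0$, because the perturbation vanishes in norm.

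Next use $W(r)=W(0)+W''(0)r^2/2+O(r^4)$ and

$$\sum_{i<j}|\mathbf r_i-\mathbf r_j|^2=N\sum_i|\mathbf r_i-\mathbf R_{\rm cm}|^2.$$

The quadratic term adds $NW''(0)/m$ to the squared frequency of every internal oscillator. The quartic remainder is $O(\omega^{-2})$ on each eigenspace of $h_0$. First-order degenerate perturbation theory gives

$$E_b=E_*(\omega)+\hbar\omega(n_z+\lambda n_\perp)+\frac{\hbar NW''(0)}{2m\omega}\left(n_z+\frac{n_\perp}\lambda\right)+o(\omega^{-1}).$$

Here $E_*$ is common to all levels, and the integers $n_z$ and $n_\perp$ count the internal axial and radial quanta.

Since $W''(0)\neq0$, the identity $E_b-E_c\equiv\hbar\omega$ would require

$$\Delta n_z+\lambda\,\Delta n_\perp=1,\qquad\Delta n_z+\Delta n_\perp/\lambda=0.$$

These give $\Delta n_z=-1/(\lambda^2-1)$, which lies strictly between $-1$ and $0$ for $\lambda>\sqrt2$ and cannot be an integer. The union of the exceptional frequencies over $b$, $c$ and $N$ is therefore countable. ∎

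## Appendix C: Effect of the drive on the internal state

We prove Lemma 2. Let $\Theta=Ft_d/\hbar=2m\omega L/\hbar$, which is independent of $t_d$. For an eigenstate $|b\rangle$ of $H$, write $\omega_{cb}=(E_c-E_b)/\hbar$ and define

$$\sigma_b(\tau)=\frac12\sum_\pm\left[\sum_c|D_{cb}|^2\,\mathrm{sinc}^2\frac{(\omega_{cb}\pm\omega)\tau}2\right]^{1/2},\qquad\mu_b=\sup_{t,t'}\|D(t)D(t')|b\rangle\|.$$

The constant $\mu_b$ is finite. Indeed $\|D\phi\|\le\text{const}\,\|\phi\|_1$, the vector $D|b\rangle$ has finite energy, and free evolution preserves the energy norm.

Divide $t_d$ into blocks of length $\tau$. By unitarity, $\|(V-1)|b\rangle\|$ is at most the sum of the same quantity over the block propagators. In each block, apply Duhamel's formula twice. The first-order term has norm at most $(F\tau/\hbar)\sigma_b(\tau)$, and the exact remainder has norm at most $(F\tau/\hbar)^2\mu_b/2$. Summing over the $t_d/\tau$ blocks gives

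$$\|(V-1)|b\rangle\|\le\Theta\,\sigma_b(\tau)+\frac{\Theta^2\mu_b\,\tau}{2t_d}.\tag{13}$$

The operator $D$ changes only the internal energy, so Lemma 1 gives $D_{cb}=0$ whenever $\omega_{cb}=\pm\omega$. Since $\sum_c|D_{cb}|^2<\infty$, dominated convergence gives $\sigma_b(\tau)\to0$ as $\tau\to\infty$. With $\tau$ of order $\sqrt{t_d/\omega}$, both terms of (13) vanish as $t_d\to\infty$.

It remains to control the energy. The commutator $[H_+,D]$ is linear in the momenta, so $\|[H_+,D]\phi\|\le c_1\|H_+\phi\|$ for some constant $c_1$. Grönwall's inequality gives $\|H_+V\phi\|\le e^{c_1\Theta}\|H_+\phi\|$. Interpolating with unitarity gives $\|V\phi\|_1\le e^{c_1\Theta/2}\|\phi\|_1$, which is the uniform bound. Finally,

$$\|(V-1)|b\rangle\|_1^2\le\|H_+(V-1)|b\rangle\|\;\|(V-1)|b\rangle\|\to0.$$

Finite combinations of eigenstates are dense in the energy norm, so the convergence extends to every state of finite energy. It also extends to states entangled with a reference system or with the outgoing light. ∎
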